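\documentclass[aps,twocolumn,floatfix,amssymb]{revtex4}
\usepackage{amsmath,bm}

\begin{document}
\title{Ultracold-atom clusters in atomic waveguides: The two-channel model at large atom number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-channel theory of a Feshbach resonance in one- and two-dimensional waveguides is extended from the dimer to the ground state of $N\gg1$ bosons. The leading term of the energy is found in closed form for every sign of the direct interaction. For a repulsive direct interaction, the energy per atom saturates at half the detuning from the dimer threshold. The next term grows as $N^{3/5}$ in one dimension and as $N^{2/3}$ in two, with a coefficient fixed by the sharp Nash inequality, and the molecules form a droplet of explicit shape. In the one-dimensional effective range regime, McGuire's $N^3$ law is replaced by an $N^{5/3}$ law, and the closed-channel population jumps at a critical scattering length. These results follow from upper and lower bounds on the quantum Hamiltonian.
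\end{abstract}

\maketitle

\section{INTRODUCTION}

Near a magnetic Feshbach resonance, a colliding pair of atoms is coupled to a molecule in a closed channel \cite{Chi10}. A tight transverse trap modifies this collision and produces one-dimensional (1D) or two-dimensional (2D) scattering with resonances of its own \cite{Ols98,Pet00}. If the 1D interaction is described by a positive scattering length $a_{\rm 1D}$ alone, the ground state of $N$ bosons is McGuire's cluster \cite{McG64}. In the units $\hbar=m=1$ used throughout, its energy is
\begin{equation}
E_N^{\rm McG}=-\frac{N(N^2-1)}{6a_{\rm 1D}^2}.
\label{eq:McG}
\end{equation}
This expression diverges at the resonance, where the closed channel can no longer be ignored.

Kristensen and Pricoupenko solved the two-body problem in 1D and 2D waveguides with a finite-range two-channel model \cite{Kri15}. They obtained the threshold, the energy and the closed-channel population of the dimers. They also found a 1D regime dominated by the effective range, in which the dimer stays shallow at $a_{\rm 1D}=0$, and they left open the nature of the many-body ground state. Bethe ansatz treatments of this regime have been proposed \cite{Gur06,Qi13}, but the two-channel model is not integrable \cite{Yur06,Kri16}. Its trimer was computed numerically in Ref.~\cite{Kri16}.

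For arbitrary $N$, the closest exact result is due to Drummond, Kheruntsyan and He \cite{Dru98}. For a repulsive direct interaction they gave a lower bound linear in $N$. They showed that independent dressed molecules reach it in three dimensions when the momentum cutoff is infinite. At finite cutoff they obtained variational estimates, and found that a coherent soliton can lie below the gas of dressed molecules. Atom-molecule solitons and droplets have also been studied in mean-field theory \cite{Tim99,Wan24}, in close analogy with quadratic optical solitons \cite{Kar74,Bur02}. The large-$N$ asymptotics of single-channel point interactions in 2D was recently proved in Ref.~\cite{Fra26}. We know of no matching bounds for the two-channel model at finite range or in 1D.

Such bounds are derived here. They carry the results of Ref.~\cite{Kri15} on the binding energy and the closed-channel population from two atoms to large clusters. They also show that the linear bound of Ref.~\cite{Dru98} is asymptotically exact at finite range, and give the correction to it.

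Section~\ref{sec:model} defines the model and its monomode version. Section~\ref{sec:guide} treats the energy of large clusters in 1D and 2D waveguides, with all transverse modes included. Section~\ref{sec:ERM} is devoted to the 1D effective range regime. The population of the closed channel and the shape of the cluster are obtained in Sec.~\ref{sec:structure}. A decomposition of many-body states, used in both lower bounds, is given in the Appendix.

\section{Two-channel model}
\label{sec:model}

\subsection{Hamiltonian}

We write $\mathbf r=(z,x)$, where $z\in\mathbb R^D$ is the free coordinate ($D=1$ or $2$). The remaining coordinates $x$ are confined by a harmonic trap of frequency $\omega_\perp$. Atoms and molecules have masses $1$ and $2$, fields $\psi$ and $\phi$, and number operators $N_a$ and $N_m$. Their one-body energies $T_a$ and $T_m=T_\parallel+T_\perp$ are counted from the transverse zero-point energy $\omega_\perp/D$. The transverse energy $T_\perp$ of a molecule has ground state $\chi_m(x)$ and gap $\omega_\perp$.

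Let $\delta_\epsilon$ be the normalized Gaussian with a factor $e^{-s^2/\epsilon^2}/(\epsilon\sqrt\pi)$ for each component of its argument. A pair of atoms is annihilated by
\begin{equation}
A(\mathbf R)=\frac1{\sqrt2}\int d^3s\,\delta_\epsilon(\mathbf s)\,
\psi\Big(\mathbf R+\frac{\mathbf s}2\Big)\psi\Big(\mathbf R-\frac{\mathbf s}2\Big).
\end{equation}
Up to the sign of $\phi$, the second-quantized form of the model of Ref.~\cite{Kri15} is
\begin{equation}
H=T_a+T_m+\nu N_m+\int\big[gA^\dagger A-\Lambda(\phi^\dagger A+A^\dagger\phi)\big],
\label{eq:H}
\end{equation}
with $\Lambda>0$ and $\nu=E_{\rm mol}-\omega_\perp/D$, where $E_{\rm mol}$ is the internal energy of the molecule. We also use $a_\perp^2=2/\omega_\perp$ and $\eta=\epsilon^2/(2a_\perp^2)$.

In terms of the background scattering length $a_{\rm bg}$, the width parameter $R^\star$ and the magnetic moment difference $\delta\mathcal M$, the mapping of Ref.~\cite{Kri15} gives
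\begin{align}
\Delta&\equiv\nu-\frac{\Lambda^2}{g}=\delta\mathcal M\,(B-B_0^D),\label{eq:Delta}\\
b^2&\equiv\frac{\Lambda^2}{g^2}=\frac1{4\pi R^\star a_{\rm bg}^2}.
\end{align}
Here $B_0^D$ is the magnetic field at which the Feshbach dimer appears in the waveguide. The direct interaction is repulsive ($g>0$) for $0<a_{\rm bg}<\epsilon\sqrt{\pi/2}$.

The atom number $N=N_a+2N_m$ is conserved, and $E_N$ denotes the bottom of the spectrum at fixed $N$. Separating two groups of particles along $z$ shows that
\begin{equation}
E_1=0,\qquad E_{n+n'}\le E_n+E_{n'}.
\label{eq:sub}
\end{equation}
Below, $C$ stands for positive constants that may depend on the model, but not on $N$ or on the auxiliary parameters $\Gamma$, $p$ and $\ell$. The notation $\|\cdot\|$ refers to the $L^2$ or Hilbert space norm.

\subsection{Monomode model}

The monomode model is Eq.~\eqref{eq:H} on a line, with no transverse coordinate and with $A=\psi^2/\sqrt2$. We write $\Lambda^2=2/R_{\rm 1D}^3$. Two atoms of relative energy $k^2$ then feel a contact potential of strength $g+\Lambda^2/(k^2-\nu)$. For $g=0$, the scattering amplitude is
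\begin{equation}
f_{\rm 1D}(k)=\frac{-1}{1+ika_{\rm 1D}-ik^3R_{\rm 1D}^3},\quad a_{\rm 1D}=\nu R_{\rm 1D}^3.
\end{equation}
This is the effective range model of Ref.~\cite{Kri15}, in the Hamiltonian form used in Ref.~\cite{Kri16}. A small background scattering length is included by taking $g\simeq4a_{\rm bg}/a_\perp^2$.

\section{Large clusters in atomic waveguides}
\label{sec:guide}

\subsection{Binding energy}

Except in Sec.~\ref{sec:collapse}, this section assumes $g>0$ and applies both to the waveguides and to the monomode model. We complete the square in the interaction, which gives the linear bound of Ref.~\cite{Dru98}:
\begin{equation}
H=T_a+T_m+\Delta N_m+g\int S^\dagger S,\quad S=A-b\phi.
\end{equation}
For $\Delta\ge0$ one has $E_N=0$ for every $N$. Hence no cluster is bound before the dimer. For $\Delta<0$ we set $\beta=-\Delta/2$ and $H=N\Delta/2+H'$, where
\begin{equation}
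H'=T_a+T_m+\beta N_a+g\int S^\dagger S\ \ge0.
\label{eq:Hprime}
\end{equation}
Its ground state energy is denoted by $E_N'$.

The main result of this section is that, for every fixed $\Delta<0$,
\begin{equation}
E_N=\frac{N\Delta}2+\mathcal E_N\Big[1+O\big(N^{-1/(2D+8)}\big)\Big],
\label{eq:main}
\end{equation}
where
\begin{equation}
\mathcal E_N=\begin{cases}
\dfrac5{24}\,(24\pi\sigma^2)^{2/5}N^{3/5}&(D=1),\\[8pt]
\dfrac3{16}\,(16\pi j_2^2\sigma^2)^{1/3}N^{2/3}&(D=2).
\end{cases}
\label{eq:EN}
\end{equation}
The number $j_2=3.8317\ldots$ is the first positive zero of the Bessel function $J_1$, and
\begin{equation}
\sigma=\frac{\sqrt2\,\beta b}{w},\qquad w^{-2}=\big[\sqrt\pi\,a_\perp(1+\eta)\big]^{3-D}.
\end{equation}
In the monomode model, $D=1$ and $w=1$.

The mechanism is as follows. The term $S^\dagger S$ forces a molecular amplitude $v(z)$ to be accompanied by an atomic density proportional to $|v|$. Each of these atoms costs the energy $\beta$. The resulting energy density $\sigma|v|$ is concave in the molecular density and binds the cluster. We first solve this classical problem, and then prove that it governs the quantum one.

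\subsection{Classical profile}

Consider the functional
\begin{equation}
\mathcal N[v]=\int d^Dz\,\Big(\frac14|\nabla v|^2+\sigma|v|\Big).
\end{equation}
At fixed $\|v\|$, its minimum over dilations of $v$ is an increasing function of the Nash quotient $\|v\|_1^{4/D}\|\nabla v\|^2/\|v\|^{2+4/D}$. By the theorem of Carlen and Loss \cite{Car93,Bou20}, this quotient is minimal precisely for the multiples, translates and dilates of
\begin{equation}
\Theta(z)=1-\frac{U(|z|)}{U(j_D)}\quad(|z|\le j_D),
\end{equation}
extended by zero. Here $U=\cos$ and $j_1=\pi$ in 1D, and $U=J_0$ in 2D.

Let $V_D$ be the volume of the ball of radius $j_D$. The integrals of $\Theta$, $\Theta^2$ and $|\nabla\Theta|^2$ are $V_D$, $(1+D/2)V_D$ and $DV_D/2$. Optimizing the dilation, one finds
\begin{equation}
\min_{2\|v\|^2=N}\mathcal N[v]=\frac{D+4}{8(D+2)}Nk_N^2=\mathcal E_N.
\label{eq:Nash}
\end{equation}
The non-negative minimizers are the translates of
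\begin{equation}
v_N=\frac{2\sigma}{k_N^2}\Theta(k_Nz),\quad k_N^{D+4}=\frac{4(D+2)V_D\sigma^2}{N}.
\label{eq:profile}
\end{equation}
The size of the cluster is of order $L\equiv N^{1/(D+4)}$, and $\mathcal E_N\propto N/L^2$.

\subsection{An operator inequality for the molecules}
\label{sec:operator}

We divide $\mathbb R^D$ into cubic cells $Q$ of unit side, in an arbitrary fixed unit of length. Let $M_Q$ be the number of molecules with $z\in Q$. We show that for all sufficiently large $\Gamma$,
\begin{equation}
H'\ge\Big(1-\frac C\Gamma\Big)\Big[T_\parallel+\sum_QG(M_Q)\Big],
\label{eq:operator}
\end{equation}
where
\begin{equation}
G(n)=\begin{cases}\sigma^2n/(4\Gamma)&(\sqrt n\le2\Gamma/\sigma),\\
\sigma\sqrt n-\Gamma&(\sqrt n\ge2\Gamma/\sigma).\end{cases}
\end{equation}
The function $G$ is increasing, concave and continuously differentiable, with
\begin{equation}
G'\le\frac{\sigma^2}{4\Gamma},\qquad G''\ge-\frac{\sigma^4}{32\Gamma^3}.
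\label{eq:Gder}
\end{equation}

\emph{Transverse weight.} Let $\chi_n$ be the transverse states of an atom, with $|n|$ quanta. Mehler's formula gives
\begin{multline}
\sum_n\Big(\frac{1-\eta}{1+\eta}\Big)^{|n|}\chi_n(x)\chi_n(x')\\
=W\Big(\frac{x+x'}2\Big)\,\delta_\epsilon(x-x'),
\label{eq:Mehler}
\end{multline}
where $W(x)$ is a positive multiple of $e^{-\eta\omega_\perp x^2}$. The kernel
\begin{equation}
K(\mathbf r,\mathbf r')=W\Big(\frac{x+x'}2\Big)\delta_\epsilon(\mathbf r-\mathbf r')
\end{equation}
is therefore pointwise positive and has operator norm one. A Gaussian integration gives
\begin{equation}
\int ds\,\delta_\epsilon(s)\chi_0\Big(x+\frac s2\Big)\chi_0\Big(x-\frac s2\Big)=w\chi_m(x).
\label{eq:w}
\end{equation}
Taking the expectation of Eq.~\eqref{eq:Mehler} in $\chi_0$, we obtain $\int W\chi_m=1/w$. In the monomode model one sets $W=\chi_m=1$.

\emph{Bound on the pair amplitude.} Define $P_Q=\sqrt2\int_{z\in Q}WA$. Let $f_Q$ be operators of norm at most one that act only on the molecules. For a normalized state $\Psi$, put $J=\sum_Q\|f_Q\Psi\|^2$. We claim that
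\begin{equation}
\Big|\sum_Q\langle f_Q^\dagger P_Q\rangle\Big|\le\langle N_a+T_a/\beta\rangle+CJ.
\label{eq:pair}
\end{equation}

In the waveguide, $P_Q=\iint K_Q\,\psi(\mathbf r)\psi(\mathbf r')$, where $K_Q$ is $K$ restricted to $(z+z')/2\in Q$. The sum in Eq.~\eqref{eq:pair} equals $\int d^3r'\langle\Phi(\mathbf r')|\psi(\mathbf r')\Psi\rangle$, with
\begin{equation}
\Phi(\mathbf r')=\sum_Q\int d^3r\,K_Q(\mathbf r,\mathbf r')\,\psi^\dagger(\mathbf r)f_Q\Psi.
\end{equation}
We normal order $\int\|\Phi\|^2$. The kernels $K_Q$ have disjoint supports, so the commutator contributes $C_0J$ with $C_0=\|W\|^2\|\delta_\epsilon\|^2$. In the remaining term we use
\begin{equation}
\|\psi(\mathbf r)f_Q\Psi\|\le\|\psi(\mathbf r)\Psi\|\equiv h(\mathbf r).
\end{equation}
Since $K_Q\ge0$, this term is at most $\|Kh\|^2\le\|h\|^2=\langle N_a\rangle$. By the Cauchy-Schwarz inequality, the sum is bounded by
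\begin{equation}
\sqrt{\langle N_a\rangle(\langle N_a\rangle+C_0J)}\le\langle N_a\rangle+C_0J/2.
\end{equation}

In the monomode model, we expand $\psi$ on the Neumann modes $a_j$ ($j\ge0$) of the interval $Q$, so that $P_Q=\sum_ja_j^2$. Let $n_j=\langle a_j^\dagger a_j\rangle$, $J_Q=\|f_Q\Psi\|^2$ and $t_j=1+\pi^2j^2/(2\beta)$. Then
\begin{equation}
|\langle f_Q^\dagger a_j^2\rangle|\le\sqrt{n_j(n_j+J_Q)}\le t_jn_j+\frac{J_Q}{2t_j}.
\end{equation}
The sum of $t_jn_j$ over all modes and cells is $\langle N_a+T_a/\beta\rangle$, and $\sum_j1/t_j$ converges. Equation~\eqref{eq:pair} thus holds in both cases.

\emph{Elimination of the atoms.} Introduce the normalized molecular mode $c_Q=\int_{z\in Q}\chi_m\phi$. From $A=S+b\phi$ we get
\begin{equation}
\beta P_Q=\sigma c_Q+\sqrt2\beta\int_{z\in Q}\big(WS+bW^\perp\phi\big),
\end{equation}
where $W^\perp=W-\chi_m/w$ is orthogonal to $\chi_m$. The last two terms contribute to $\beta\sum_Q\langle f_Q^\dagger P_Q\rangle$ at most
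\begin{multline}
C\sqrt J\,\Big(\Big\langle\int S^\dagger S\Big\rangle^{1/2}+\langle T_\perp\rangle^{1/2}\Big)\\
\le\Big\langle g\int S^\dagger S+\frac{T_\perp}2\Big\rangle+CJ
\end{multline}
in absolute value. Combining this with Eq.~\eqref{eq:pair}, we have for large $\Gamma$
\begin{equation}
\langle H'\rangle\ge\Big\langle T_\parallel+\frac{T_\perp}2\Big\rangle
+\sum_Q\big[\sigma\,{\rm Re}\langle f_Q^\dagger c_Q\rangle-\Gamma\langle f_Q^\dagger f_Q\rangle\big].
\label{eq:dual}
\end{equation}

We now take for $f_Q$ a damped form of the Susskind-Glogower phase operator \cite{Sus64}. With $n_Q=c_Q^\dagger c_Q$,
\begin{equation}
f_Q=c_Q\frac{F(n_Q)}{\sqrt{n_Q}},\quad F(n)=\min\Big(1,\frac{\sigma\sqrt n}{2\Gamma}\Big),
\end{equation}
and $f_Q=0$ on states with $n_Q=0$. Then $f_Q^\dagger c_Q=F\sqrt{n_Q}$ and $f_Q^\dagger f_Q=F^2$. The bracket in Eq.~\eqref{eq:dual} is therefore exactly $\langle G(n_Q)\rangle$.

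The operators $n_Q$ and $M_Q$ commute, and $n_Q\le M_Q$. The transverse gap and the Neumann gap of a cell give
\begin{equation}
\sum_Q(M_Q-n_Q)\le\frac{T_\perp}{\omega_\perp}+\frac{4T_\parallel}{\pi^2}.
\end{equation}
By Eq.~\eqref{eq:Gder}, replacing $n_Q$ by $M_Q$ costs at most $CT_m/\Gamma$. This proves Eq.~\eqref{eq:operator}.

\subsection{Lower bound}
\label{sec:lower}

Since $G$ is concave, $M_Q$ cannot simply be replaced by its mean. We apply the decomposition of the Appendix to the molecules, with parameter $p$. It produces conditional states $\langle\cdot\rangle_Y$ in which the $M_Q$ fluctuate little. A bar denotes the average over $Y$.

Let $v^2(z)$ be the molecular density of a conditional state, integrated over $x$. Taylor's formula with Eq.~\eqref{eq:Gder}, followed by Jensen's inequality in the cell, gives
\begin{equation}
\langle G(M_Q)\rangle_Y\ge\int_QG(v^2)-\frac{C}{\Gamma^3}{\rm Var}_YM_Q.
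\end{equation}
The decomposition does not increase the averages of $T_\parallel$ and $G(M_Q)$. Using Eqs.~\eqref{eq:var} and \eqref{eq:HO} in Eq.~\eqref{eq:operator}, we find
\begin{align}
\langle H'\rangle&\ge\Big(1-\frac C\Gamma\Big)\Big(\overline{\mathcal F}-\frac{CN}{p\Gamma^3}\Big),\label{eq:Fbar}\\
\mathcal F&=\int d^Dz\,\Big[\frac14|\nabla v|^2+G(v^2)\Big].
\end{align}

Set $\tilde v=\max(v-\Gamma/\sigma,0)$. Inspection of the two branches of $G$ shows that
\begin{equation}
G(v^2)\ge\sigma\tilde v,\qquad v^2-\tilde v^2\le\frac{4\Gamma}{\sigma^2}G(v^2).
\label{eq:trunc}
\end{equation}
Moreover, $2\|\tilde v\|^2\le N$, and $\mathcal E_n/n$ decreases with $n$. Equation~\eqref{eq:Nash} then yields
\begin{equation}
\mathcal F\ge\mathcal N[\tilde v]\ge\frac{2\mathcal E_N}N\|\tilde v\|^2
\ge\frac{2\mathcal E_N}N\Big(\|v\|^2-\frac{4\Gamma}{\sigma^2}\mathcal F\Big).
\label{eq:chain}
\end{equation}
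This inequality can be averaged over $Y$ directly. Since $\beta N_a\le H'$,
\begin{equation}
2\,\overline{\|v\|^2}=2(1-p)\langle N_m\rangle\ge(1-p)\big(N-\langle H'\rangle/\beta\big).
\label{eq:mass}
\end{equation}
Equations~\eqref{eq:Fbar}, \eqref{eq:chain} and \eqref{eq:mass} combine into
\begin{equation}
\langle H'\rangle\ge\mathcal E_N\Big[1-C\Big(\frac1\Gamma+p+\frac\Gamma{L^2}+\frac{L^2}{p\Gamma^3}\Big)\Big].
\end{equation}
With $\Gamma=L$ and $p=L^{-1/2}$, we obtain
\begin{equation}
E_N'\ge E_N^-\equiv\mathcal E_N\big(1-CL^{-1/2}\big).
\label{eq:low}
\end{equation}

\subsection{Upper bound}

We use the coherent state with amplitudes $u(z)\chi_0(x)$ for the atoms and $v(z)\chi_m(x)$ for the molecules, where
\begin{equation}
v=v_{N'},\qquad u^2=\sqrt2\,bv/w.
\end{equation}
The parameter $N'<N$ is chosen so that the mean atom number is $N-2\sqrt N$. Since $\beta u^2=\sigma v$, the terms $T_m+\beta N_a$ contribute $\mathcal E_{N'}\le\mathcal E_N$.

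The function $\Theta$ is positive inside its support and vanishes quadratically at the edge. Hence $\nabla u$ and the second derivatives of $u^2$ are bounded uniformly in $N$, and $\langle T_a\rangle\le CL^D$. By Eq.~\eqref{eq:w}, the amplitude of $S$ is $w\chi_m/\sqrt2$ times the average, with weight $\delta_\epsilon(s)$, of
\begin{equation}
u_+u_--u^2=\frac{u_+^2+u_-^2-2u^2}2-\frac{(u_+-u_-)^2}2,
\end{equation}
where $u_\pm=u(z\pm s/2)$. This quantity is bounded by $Cs^2$ and vanishes outside the support of $u$. The energy of the coherent state is thus at most $\mathcal E_N+CL^D$.

Let $\pi_n$ be the distribution of the atom number in this state. Its variance is at most $2N$. Consequently,
\begin{equation}
\sum_{n\le N}\pi_n\ge\frac12,\qquad\sum_n\pi_n|N-n|\le3\sqrt N.
\end{equation}
For $n\le N$, Eq.~\eqref{eq:sub} gives $E_n'\ge E_N'-\beta(N-n)$. For $n>N$ and $N$ large, Eq.~\eqref{eq:low} gives $E_n'\ge E_N^-$. Since $\sum_n\pi_nE_n'\le\mathcal E_N+CL^D$, we conclude that
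\begin{equation}
\frac{E_N'-E_N^-}2\le\mathcal E_N-E_N^-+CL^D+3\beta\sqrt N.
\end{equation}
The right-hand side is $O(\mathcal E_NL^{-1/2})$, which completes the proof of Eq.~\eqref{eq:main}.

The same proof applies in free space, the setting of Ref.~\cite{Dru98}, with $D=3$, $W=\chi_m=w=1$, $U(r)=\sin r/r$ and $j_3=4.4934\ldots$. Equation~\eqref{eq:Nash} then gives a correction proportional to $N^{5/7}$.

\subsection{Attractive or vanishing direct interaction}
\label{sec:collapse}

For $g\le0$, the energy of the finite-range model is controlled by the range $\epsilon$. With $\gamma^2=\|\delta_\epsilon\|^2=(2\pi)^{-3/2}\epsilon^{-3}$, one has
\begin{equation}
E_N=\begin{cases}\frac12g\gamma^2N^2+O(N)&(g<0),\\[4pt]
-\frac{2}{3\sqrt3}\Lambda\gamma N^{3/2}+O(N)&(g=0).\end{cases}
\label{eq:collapse}
\end{equation}

Indeed, $\int A^\dagger A$ is the sum over pairs of $|\delta_\epsilon\rangle\langle\delta_\epsilon|$, so it is at most $\gamma^2N_a(N_a-1)/2$. Equality holds when all atoms occupy the orbital proportional to $e^{-2r^2/\epsilon^2}$, because each pair then has a relative wave function proportional to $\delta_\epsilon$. For $g<0$, this state gives the upper bound. For the lower bound, we use $N_a^2\le N^2-2NN_m$ and the fact that the conversion term is at least $-CN\langle N_m\rangle^{1/2}$. We then minimize over $\langle N_m\rangle$.

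For $g=0$, the conversion term couples the sectors with $n$ and $n+1$ molecules. The norm of this coupling is at most
\begin{equation}
\lambda_n=\Lambda\gamma\sqrt{(n+1)(N-2n)(N-2n-1)/2}.
\end{equation}
Hence $E_N\ge-2\max_n\lambda_n-CN$. The matrix element equals $-\lambda_n$ when the atoms occupy the above orbital and the molecules occupy the center-of-mass orbital of a pair. An equal-weight superposition of $\lfloor\sqrt N\rfloor$ consecutive such states around $n=N/6$ reaches the lower bound up to $O(N)$.

The four resonances tabulated in Ref.~\cite{Kri15} have $g<0$ for the values of $\epsilon$ adopted there. Their true ground state in this model is thus non-universal at large $N$. The low-energy states of such systems are better described by the monomode model, to which we now turn.

\section{Effective range regime in one dimension}
\label{sec:ERM}

\subsection{Scaling law}

In the monomode model, we introduce the reduced parameters
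\begin{equation}
\bar\nu=\nu R_{\rm 1D}^2N^{-2/3},\qquad\bar g=gR_{\rm 1D}N^{2/3}.
\end{equation}
We prove that, uniformly for $(\bar\nu,\bar g)$ in any bounded set,
\begin{equation}
E_N=\frac{N^{5/3}}{R_{\rm 1D}^2}\Big[e(\bar\nu,\bar g)+O(N^{-1/5})\Big].
\label{eq:main2}
\end{equation}
Here $e(\bar\nu,\bar g)$ is the infimum of the quadratic soliton functional \cite{Kar74,Bur02}
\begin{equation}
\mathcal H[u,v]=\int dz\Big(\frac{u'^2}2+\frac{v'^2}4+\bar\nu v^2+\frac{\bar g}2u^4-2u^2v\Big)
\end{equation}
over $u,v\ge0$ with $\|u\|^2+2\|v\|^2=1$. The infimum is unchanged if the norm is allowed to be smaller than one, since a distant dilute cloud of atoms can be added at no cost.

Measuring lengths in units of $R_{\rm 1D}N^{-1/3}$ gives $H=N^{2/3}\tilde H/R_{\rm 1D}^2$, with $T=T_a+T_m$ and
\begin{equation}
\tilde H=T+\bar\nu N_m+\int\Big[\frac{\bar g}{2N}\psi^{\dagger2}\psi^2-\frac{\phi^\dagger\psi^2+{\rm H.c.}}{\sqrt N}\Big].
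\end{equation}
We must show that its ground state energy is $Ne+O(N^{4/5})$.

\subsection{Lower bound}

Consider a pure or mixed state with at most $n$ atoms in total. Let $\rho_a$ and $\rho_m$ be its densities, and define
\begin{equation}
s(z,z')=\langle\psi^\dagger(z)\psi^\dagger(z')\psi(z')\psi(z)\rangle^{1/2},
\end{equation}
with $s_0(z)=s(z,z)$. The Cauchy-Schwarz inequality gives
\begin{equation}
|\langle\phi^\dagger\psi^2\rangle|\le s_0\sqrt{\rho_m},\quad
\iint|\partial_{z'}s|^2\le2n\langle T_a\rangle.
\label{eq:s}
\end{equation}
From the 1D inequality $\sup|f|^2\le\|f\|\,\|f'\|$ and Eq.~\eqref{eq:HO}, one deduces
\begin{equation}
\|s_0\|^2,\ \|\rho_a\|^2\le n^{3/2}\langle2T_a\rangle^{1/2}.
\label{eq:apriori}
\end{equation}
Therefore, on the sectors with $n\ge N$ atoms,
\begin{equation}
\tilde H\ge T/2-Cn^3/N^2.
\label{eq:crude}
\end{equation}
It suffices to consider $N$-atom states with $\langle T\rangle\le CN$. In these states every term of $\tilde H$ is $O(N)$.

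We apply the decomposition of the Appendix to the atoms, with cells of length $\ell$. By Eq.~\eqref{eq:normal},
\begin{equation}
\langle\tilde H\rangle=\overline{\langle\tilde H\rangle_Y}+O(pN).
\label{eq:avg}
\end{equation}
We now show that $s_0$ is close to $\rho_a$ in the conditional states. Here $M_Q$ counts atoms, and we put
\begin{equation}
m_Q=\langle M_Q\rangle_Y,\qquad s_Q=\frac{\langle M_Q(M_Q-1)\rangle_Y^{1/2}}\ell.
\end{equation}
Thus $s_Q$ is the root mean square of $s$ on $Q\times Q$. We compare $s(z,z)$ with $s(y,y')$ through the intermediate point $(z,y')$, and average over $y,y'\in Q$. This gives
\begin{equation}
\int_Q|s_0-s_Q|^2\le4\ell\iint_{Q\times Q}|\partial_{z'}s|^2.
\end{equation}
For the density,
\begin{equation}
\int_Q\Big|\rho_a-\frac{m_Q}\ell\Big|^2\le\ell\Big(\int_Q|\rho_a'|\Big)^2
\le4\ell m_Q\int_Q|(\sqrt{\rho_a})'|^2.
\end{equation}
Finally, $(\sqrt y-\sqrt{y'})^2\le|y-y'|$ implies
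\begin{equation}
\ell\Big|s_Q-\frac{m_Q}\ell\Big|^2\le\frac{{\rm Var}_YM_Q+m_Q}\ell.
\end{equation}
Summing over the cells, and using Eqs.~\eqref{eq:s}, \eqref{eq:var} and \eqref{eq:HO}, we find
\begin{equation}
\overline{\|s_0-\rho_a\|^2}\le C\Big(\ell N^2+\frac N{p\ell}\Big).
\label{eq:close}
\end{equation}

Let $u^2=\rho_a/N$ and $v^2=\rho_m/N$. Equations~\eqref{eq:s} and \eqref{eq:HO} give
\begin{multline}
\langle\tilde H\rangle_Y\ge N\mathcal H[u,v]\\
-C\|s_0-\rho_a\|\Big(1+\frac{\|s_0\|+\|\rho_a\|}N\Big).
\end{multline}
The first term is at least $Ne$. By Eq.~\eqref{eq:apriori}, the last parenthesis has a bounded mean square. We choose $p=N^{-1/5}$ and $\ell=N^{-2/5}$, so that the right-hand side of Eq.~\eqref{eq:close} is $CN^{8/5}$. Equation~\eqref{eq:avg} then yields $\langle\tilde H\rangle\ge Ne-CN^{4/5}$.

\subsection{Upper bound}

Let $(u,v)$ minimize $\mathcal H$ to within $1/N$. Each term of $\mathcal H[u,v]$ is bounded, by the same 1D inequality as above. The coherent state with amplitudes $\sqrt{N-N^{3/4}}\,(u,v)$ has energy $Ne+O(N^{3/4})$.

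By Chebyshev's inequality, this state contains more than $N$ atoms with probability at most $2N^{-1/2}$. Its atom number satisfies $\langle n^6\rangle\le CN^6$. By Eq.~\eqref{eq:crude} and the Cauchy-Schwarz inequality, the sectors $n>N$ contribute at least $-CN^{3/4}$ to the energy. By Eq.~\eqref{eq:sub}, the sectors $n\le N$ contribute at least the ground state energy of $N$ atoms, which is non-positive. That energy is therefore at most $Ne+CN^{3/4}$, and Eq.~\eqref{eq:main2} is proved.

\subsection{Resonant limit}

For the effective range model, $\bar g=0$ and $\bar\nu=a_{\rm 1D}/(R_{\rm 1D}N^{2/3})$. At fixed $a_{\rm 1D}$, the large-$N$ limit is thus governed by $e(0,0)$.

Write $n_a=\|u\|^2$, $n_m=\|v\|^2=(1-n_a)/2$ and $y=n_a^2n_m$. Let $e_0(n_a)$ be the infimum of $\mathcal H$ at fixed $n_a$, for $\bar\nu=\bar g=0$. We use the sharp inequality \cite{Nag41}
\begin{equation}
\|f\|_3^3\le\kappa\|f'\|^{1/2}\|f\|^{5/2},\qquad\kappa^4=\frac{36}{125},
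\end{equation}
which is saturated by $f={\rm sech}^2$. Set
\begin{equation}
\tau=\big(\|u'\|^2/n_a\big)^{2/3}\big(\|v'\|^2/n_m\big)^{1/3}.
\end{equation}
H\"older's inequality gives $\int u^2v\le\kappa y^{1/2}\tau^{1/4}$. The arithmetic-geometric mean inequality bounds the kinetic energy from below by $\frac34y^{1/3}\tau$. If $u$ and $v$ are both proportional to the same ${\rm sech}^2$ profile, the first bound is an equality and the kinetic energy is $(1+3n_a)\tau/8$. Minimizing over $\tau$ in each case, we get
\begin{equation}
\Big(\frac{486}{125}\frac{y^2}{1+3n_a}\Big)^{1/3}\le-e_0(n_a)\le\Big(\frac{81}{125}\,y^{5/3}\Big)^{1/3}.
\label{eq:bracket}
\end{equation}
We take $n_a=5/8$ on the left and use $y\le2/27$ on the right. For every fixed $a_{\rm 1D}$, this gives
\begin{equation}
0.193<\lim_{N\to\infty}\frac{-E_NR_{\rm 1D}^2}{N^{5/3}}<0.204.
\label{eq:const}
\end{equation}

McGuire's law is recovered for $a_{\rm 1D}\gg R_{\rm 1D}N^{2/3}$. Indeed, $\bar\nu v^2-2u^2v\ge-u^4/\bar\nu$ reduces $\mathcal H$ to the cubic soliton problem and gives $e\ge-1/(6\bar\nu^2)$. The choice $v\simeq u^2/\bar\nu$ attains this bound as $\bar\nu\to\infty$, in agreement with Eq.~\eqref{eq:McG}.

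A fixed nonzero $g$ always prevails at large $N$. For $g>0$ the energy is given by Eq.~\eqref{eq:main} when $\Delta<0$, and vanishes otherwise. For $g<0$,
\begin{equation}
E_N=-g^2N^3/24+O(N^2).
\end{equation}
The upper bound is given by McGuire's state without molecules. For the lower bound, we reserve a fraction $1/N$ of the kinetic energy for the conversion term, whose contribution is then at least $-CN^2$ by Eqs.~\eqref{eq:s} and \eqref{eq:apriori}. The rest is bounded by McGuire's energy.

As an example, take the sodium resonance of Ref.~\cite{Kri15}, with $a_{\rm bg}=63a_0$, $a_\perp=3000a_0$ and $R_{\rm 1D}\simeq3.2a_\perp$ ($a_0$ is the Bohr radius). In the monomode model, $gR_{\rm 1D}\simeq0.27$, so $\bar g$ is already of order one for ten atoms. At resonance ($\nu=0$), the binding energy per atom saturates at $1/(gR_{\rm 1D}^3)\simeq0.18\,\omega_\perp$. The background interaction, a small correction for the dimer, thus controls the energy of a large cluster.

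\section{Structure of the ground state}
\label{sec:structure}

The statements of this section apply to any sequence of states whose energy exceeds $E_N$ by $o(\mathcal E_N)$ in the setting of Eq.~\eqref{eq:main}, or by $o(N^{5/3})$ in that of Eq.~\eqref{eq:main2}.

\subsection{Population of the closed channel}

For $g>0$ and $\Delta<0$, the fraction of atoms in the open channel vanishes as
\begin{equation}
\frac{\langle N_a\rangle}N=\frac{k_N^2}{(D+2)|\Delta|}\,[1+o(1)].
\label{eq:pop}
\end{equation}
To see this, vary $\beta$ at fixed $g$ and $\Lambda$. The variational principle gives
\begin{equation}
E_N'(\beta')\le\langle H'\rangle+(\beta'-\beta)\langle N_a\rangle
\end{equation}
for both signs of $\beta'-\beta$. We insert Eq.~\eqref{eq:main}, where $\mathcal E_N\propto\beta^{4/(D+4)}$. Taking $N\to\infty$ and then $\beta'\to\beta$ gives $\beta\langle N_a\rangle/\mathcal E_N\to4/(D+4)$, which is Eq.~\eqref{eq:pop}.

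In the effective range model, the population is discontinuous in the limit $N\to\infty$ at fixed $\bar\nu$. The jump occurs at $a_{\rm 1D}=\bar\nu_cR_{\rm 1D}N^{2/3}$, with
\begin{equation}
-0.873<\bar\nu_c<-0.854.
\label{eq:nuc}
\end{equation}
For $\bar\nu<\bar\nu_c$ one has $\langle N_a\rangle/N\to0$. For $\bar\nu>\bar\nu_c$ one has $\liminf\langle N_a\rangle/N\ge0.08$. This is the quantum counterpart of the power threshold of quadratic solitons \cite{Bur02}.

By the same variational argument, the limit points of $-\langle N_a\rangle/(2N)$ lie between the one-sided derivatives of the concave function
\begin{equation}
e(\bar\nu,0)-\frac{\bar\nu}2=\inf_{0\le n_a\le1}\Big[e_0(n_a)-\frac{\bar\nu n_a}2\Big].
\label{eq:concave}
\end{equation}
This function vanishes for $\bar\nu\le\bar\nu_c\equiv\inf_{n_a>0}2e_0(n_a)/n_a$ and is negative otherwise. The left inequality in Eq.~\eqref{eq:bracket}, at $n_a=1/4$, gives $\bar\nu_c<-0.854$. The right inequality gives
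\begin{equation}
-2e_0(n_a)/n_a\le1.178\,\big[n_a(1-n_a)^5\big]^{1/9}.
\label{eq:jump}
\end{equation}
This bound is largest at $n_a=1/6$, which completes Eq.~\eqref{eq:nuc}. For $n_a\le0.08$ it is smaller than $0.854$. Hence, for $\bar\nu_c<\bar\nu\le-0.854$, the bracket in Eq.~\eqref{eq:concave} is negative only if $n_a>0.08$. The slope is then at most $-0.04$, and by concavity this remains true for all larger $\bar\nu$.

\subsection{Shape of the cluster}

Let $g>0$ and $\Delta<0$, and suppose that the positions of the molecules are measured. With probability tending to one, there is a center $z_0$ such that
\begin{equation}
\sum_Q\Big|M_Q-\int_Qv_N^2(z-z_0)\,d^Dz\Big|=o(N).
\label{eq:shape}
\end{equation}
In 1D, a single image thus shows the profile $(1+\cos k_Nz)^2$ on $|z|\le\pi/k_N$.

We return to Sec.~\ref{sec:lower}, where now $\overline{\mathcal F}\le[1+o(1)]\mathcal E_N$. The quantity $\xi=2\|\tilde v\|^2/N$ is at most one, and its mean tends to one by Eqs.~\eqref{eq:trunc} and \eqref{eq:mass}. By Eq.~\eqref{eq:chain}, $\mathcal N[\tilde v]/\mathcal E_N-\xi$ is non-negative and its mean tends to zero. With probability tending to one, $L^{-2}\tilde v(Lz)$ is therefore an approximate minimizer of Eq.~\eqref{eq:Nash} at unit atom number.

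Minimizing sequences converge up to translations, by concentration-compactness \cite{Lio84}. They are bounded in $H^1\cap L^1$, so their $L^3$ norm is bounded below and a translated subsequence has a nonzero weak limit. The norm and the energy split additively between this limit and the remainder \cite{Bre83}. Strict concavity of $\mathcal E_n$ then forces the remainder to vanish in $L^2$.

It follows that $\|v^2-v_N^2(\cdot-z_0)\|_1=o(N)$ in probability. In the $O(L^D)$ cells that meet the support of this profile, Eq.~\eqref{eq:var} bounds the summed fluctuations by $C(L^DN/p)^{1/2}=o(N)$ on average. The other cells contain $o(N)$ molecules, and the decomposition removes at most $pN=o(N)$ on average. This proves Eq.~\eqref{eq:shape}.

\subsection{Stability against fragmentation}

Call a size $n$ stable if $E_n<E_{n'}+E_{n-n'}$ for all $0<n'<n$. By Eq.~\eqref{eq:sub}, every $E_N$ is a sum of energies $E_{N_i}$ of stable sizes with $\sum_iN_i=N$. The largest of them, $N_1$, satisfies $N_1/N\to1$, both for $g>0$, $\Delta<0$ and in the effective range model at fixed $a_{\rm 1D}$. Stable clusters of arbitrarily large size therefore exist.

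In the first case, Eqs.~\eqref{eq:Hprime} and \eqref{eq:operator} imply $E_n'>0$ for every $n$. Fragments of bounded size thus contain only $O(\mathcal E_N)=o(N)$ atoms. For the others, Eq.~\eqref{eq:main} and $\mathcal E_{N_i}/N_i\ge\mathcal E_{N_1}/N_1$ give $\mathcal E_{N_1}/N_1\le[1+o(1)]\mathcal E_N/N$, which proves the claim.

In the second case, put $c=|e(0,0)|/R_{\rm 1D}^2$. For any $\zeta>0$, Eq.~\eqref{eq:main2} gives $|E_n|\le(1+\zeta)cn^{5/3}+C_\zeta n$. Summing over the fragments yields $|E_N|\le(1+\zeta)cN_1^{2/3}N+C_\zeta N$, and the claim follows.

\section*{CONCLUSIONS}

Equations~\eqref{eq:main} and \eqref{eq:collapse} give the large-$N$ ground state energy of the finite-range two-channel model in 1D and 2D waveguides, for every sign of the direct interaction. With a repulsive direct interaction, the ground state is a droplet of molecules bound by a vanishing fraction of atoms. Its energy, shape and open-channel population are explicit. In the 1D effective range regime, Eq.~\eqref{eq:main2} answers at large $N$ the question raised in Ref.~\cite{Kri15}. As $a_{\rm 1D}/(R_{\rm 1D}N^{2/3})$ decreases, McGuire's cluster evolves into an atom-molecule soliton with energy proportional to $N^{5/3}$. A first-order transition to an almost purely molecular state follows.

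The error exponents are not claimed to be optimal, the constants in Eqs.~\eqref{eq:const} and \eqref{eq:nuc} are only bracketed, and stability has not been proved for each individual $N$. The monomode model was taken as a starting point, and is physically relevant only while the binding energy per atom is small compared with $\omega_\perp$. As in Refs.~\cite{Kri15,Dru98}, there are no losses and no direct interactions involving molecules. Such interactions would eventually limit the growth of the density \cite{Tim99,Wan24}.

\appendix
\section*{Appendix: A USEFUL DECOMPOSITION}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

The construction below is a variant of the device in which some of the particles supply the mean field for the others \cite{Lev69,Lie87}. It is also related to de Finetti methods \cite{Lew14}.

Let $\theta$ be either $\psi$ or $\phi$, let $M_Q$ count the corresponding particles in the cell $Q$, and fix $0<p<1$. We add an empty copy $\theta_1$ of this field and apply the beam splitter
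\begin{equation}
\theta^\dagger\to\sqrt{1-p}\,\theta^\dagger+\sqrt p\,\theta_1^\dagger.
\end{equation}
We then measure the number $Y_Q$ of $\theta_1$ particles in each cell and trace out $\theta_1$. For an initial state of $N$ atoms, there are countably many outcomes $Y$. Each leaves a mixed state $\langle\cdot\rangle_Y$ with $N_a+2N_m\le N$.

The auxiliary field is initially in its vacuum. Hence a normally ordered product $O$ containing $k$ operators $\theta$ or $\theta^\dagger$ satisfies
\begin{equation}
\overline{\langle O\rangle_Y}=(1-p)^{k/2}\langle O\rangle.
\label{eq:normal}
\end{equation}
As for the cell populations, each particle is removed independently with probability $p$. In particular, the mean of an increasing function of $M_Q$ cannot increase.

If a cell initially holds $n$ particles, the number left satisfies
\begin{equation}
M_Q-\frac{1-p}pY_Q=n-\frac{Y_Q}p.
\end{equation}
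The right-hand side has mean square $n(1-p)/p$. The conditional mean is the best mean-square estimate of $M_Q$ given $Y$, and therefore
\begin{equation}
\sum_Q\overline{{\rm Var}_YM_Q}\le\frac Np.
\label{eq:var}
\end{equation}
This bound does not depend on the number or the size of the cells, so no finite box is needed.

Finally, let $\rho(z)$ be the density of $\theta$, integrated over $x$, in any pure or mixed state. The Cauchy-Schwarz inequality gives the Hoffmann-Ostenhof bound \cite{Hof77}
\begin{equation}
\Big\langle\int\nabla_z\theta^\dagger\cdot\nabla_z\theta\Big\rangle\ge\int d^Dz\,|\nabla\sqrt\rho|^2.
\label{eq:HO}
\end{equation}

\end{document}
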